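\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title[Cylindrical contact homology via local divisors]
{Cylindrical contact homology in dimension three via local divisors}
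\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bao and Honda that cylindrical contact homology is an invariant of closed contact $3$-manifolds carrying a nondegenerate hypertight contact form. The chain homotopy is a weighted count of transversely cut out cylinders with one marked point on a finite union of disks. No obstruction bundles, Morse-Bott or equivariant theories, or virtual fundamental cycles are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A contact form is {\em hypertight} if none of its closed Reeb orbits is contractible. Our purpose is to give a short proof of the following theorem of Bao and Honda \cite[Theorem~1.0.1]{BH1}.

\begin{thm}\label{thm: main}
Let $\xi$ be a cooriented contact structure on a closed $3$-manifold $M$ which can be defined by a nondegenerate hypertight contact form.
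\begin{enumerate}
\item Auxiliary data $\D=(\alpha,\{L_i\},\{\varphi_i\},\{J_i\},\{\Jb_i\})$ as in Definition~\ref{defn: data} exist, and every choice of $\D$ determines a $\Q$-vector space $HC(\D)$.
\item $HC(\D)=\varinjlim_i H(CC^{L_i}(\varphi_i\alpha,J_i))$. The $i$th complex has as basis the good orbits of $\varphi_i\alpha$ of action $<L_i$, and its differential is the count of $J_i$-holomorphic cylinders of Fredholm index $1$.
\item There are canonical isomorphisms $\Phi_{\D_2\D_1}:HC(\D_1)\to HC(\D_2)$ for all data $\D_1,\D_2$, and $\Phi_{\D_3\D_2}\circ\Phi_{\D_2\D_1}=\Phi_{\D_3\D_1}$.
\end{enumerate}
\end{thm}

Cylindrical contact homology goes back to Eliashberg-Givental-Hofer \cite{EGH}. The hard part of Theorem~\ref{thm: main} is the chain homotopy. A generic path of almost complex structures on a cobordism may carry cylinders of index $-1$. Their $k$-fold covers have index $-k$, persist under perturbation of the path, and occur in limits of index $0$ cylinders. Bao and Honda compute the effect of these covers by obstruction bundle gluing \cite[Sections 6--9]{BH1}. Hutchings and Nelson \cite{HN1,HN2}, building on Bourgeois-Oancea \cite{BO}, instead construct an $S^1$-equivariant Morse-Bott theory, prove that it is invariant, and compare it with the cylindrical one. The virtual methods of Pardon \cite{Pa} and Bao-Honda \cite{BH2} give a third route. These later works prove more than Theorem~\ref{thm: main}, and we do not recover their further results.

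Our method comes from Cieliebak and Mohnke \cite{CM}. They define Gromov-Witten invariants by putting marked points on a Donaldson divisor, letting the almost complex structure depend on the domain, and dividing by the number of choices. Small transversals have likewise long been used to stabilize domains in local charts \cite{FO,Pa}. The observation of this paper is that, for the chain homotopy, a few small disks can play the role of the Donaldson divisor, a single marked point is enough, and nothing has to be perturbed in the symplectizations.

\begin{rmk}
The new argument occupies Sections~\ref{sub: sparse}--\ref{sub: homotopy}. Sections~\ref{sec: elliptic}--\ref{sec: definition} follow known arguments, which we write out so that no statement of \cite{BH1} is assumed. We take for granted the classical theory of simple curves and of transversely cut out curves, as listed in Section~\ref{sub: classical}.
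\end{rmk}

\begin{proof}[Outline of proof]
We work below an action bound, where all orbits are hyperbolic and noncontractible. The differential and the cobordism maps $\Phi_{\Jb}$ are then direct counts, and the theorem reduces to showing that $\Phi_{\Jb}$ is independent of $\Jb$ on homology. This can be checked locally along a generic path.

At each time the path has only countably many cylinders of index $\leq 0$, and a generic circle in a $4$-manifold misses all of them. By compactness we find a finite union of disks $\Sigma$ such that every cylinder $u$ of index $\leq 0$, for every nearby structure, misses $\partial\Sigma$ and has $n(u):=u\cdot\Sigma\neq0$. Counting $u$ once is then the same as counting, with weight $1/n(u)$, its parametrizations by $\R\times S^1$ that send the origin into $\Sigma$. For parametrized cylinders $\Jb$ may depend on the domain, and multiple covers no longer obstruct transversality. When such a cylinder breaks, the marked point and the domain dependence stay on the unique level in the cobordism, and that level has the same weight. The usual proof of the chain homotopy formula therefore applies.
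\end{proof}

\section{Removing elliptic orbits}\label{sec: elliptic}

\begin{convention}
All contact forms define $\xi$ with its coorientation. An {\em orbit} $\gamma$ is a closed Reeb orbit, and $m(\gamma)$ is its covering multiplicity. It is {\em hyperbolic} if the eigenvalues of its linearized return map are real and different from $\pm1$, {\em bad} if it is an even cover of a hyperbolic orbit with negative eigenvalues, and {\em good} if it is not bad. We put $S^1=\R/\Z$.
\end{convention}

The next lemma serves only to show that auxiliary data exist. Its proof is the period doubling of Colin-Ghiggini-Honda \cite[Section 2.5]{CGH}.

\begin{lemma}\label{lemma: elliptic}
Let $\alpha$ be nondegenerate and hypertight, and let $L>0$. There are functions $\varphi$ arbitrarily $C^1$-close to $1$ such that every orbit of $\varphi\alpha$ of action $<L$ is hyperbolic and noncontractible.
\end{lemma}

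\begin{proof}
The Reeb field of $\varphi\alpha$ is $\varphi^{-1}(R_\alpha+Y)$, where $Y\in\xi$ satisfies $i_Yd\alpha=d\log\varphi$ on $\xi$. So if $\varphi\to1$ in $C^1$, orbits of $\varphi\alpha$ of bounded action subconverge to orbits of $\alpha$. This gives noncontractibility. Let $\ell$ be the least action of an elliptic (i.e., nonhyperbolic) orbit, if there is one. It suffices to make all orbits of action $\leq 3\ell/2$ hyperbolic by a $C^1$-small factor, since we can then restore nondegeneracy and repeat finitely many times.

The elliptic orbits of action $\leq3\ell/2$ are simple and finite in number. Let $\gamma$ be one of them, of action $T$. Choose coordinates $(t,z)\in S^1\times\C$ near $\gamma=\{z=0\}$ such that, along $\gamma$, we have $TR_\alpha=\partial_t$, $(\xi,d\alpha)$ is the standard $\C$, and the linearized flow is $dz/dt=i\theta z$ with $0<\theta<2\pi$. Put $\varphi=1+\delta^2T^{-1}h(t,z/\delta)$, with $h$ compactly supported. In the coordinates $(t,w=z/\delta)$, the field $T(R_\alpha+Y)$ converges in $C^\infty_{loc}$, as $\delta\to0$, to $\partial_t+i\theta w+X_h$, where $X_h$ is the Hamiltonian field of $h(t,\cdot)$.

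First take $h$ radial, so that this limit rotates each circle about $0$ with a speed in $(0,2\pi)$, equal to $\pi$ near $0$. The return map has the single fixed point $0$, with derivative $-\operatorname{id}$. Then add to $h$ a small multiple of $\operatorname{Re}(e^{-2\pi it}w^2)$, cut off away from $0$. The fixed point remains unique, and in the frame $e^{-\pi it}w$ one sees that it becomes hyperbolic. For small $\delta$ the return map of $\varphi\alpha$ thus has exactly one fixed point near $\gamma$, and it is hyperbolic; outside a disk of radius $O(\delta)$ that map is unchanged. Do this at each such $\gamma$. The form is unchanged near the other orbits of action $\leq 3\ell/2$, so the subconvergence above finishes the proof.
\end{proof}

\section{Almost complex structures and holomorphic cylinders}\label{sec: cylinders}

\subsection{Admissible pairs}

Let $(W,\omega)$ be the symplectization of $(M,\xi)$. A contact form $\lambda$ identifies $W$ with $\R\times M$, so that the Liouville form is $e^r\lambda$ and the graph of $\lambda$ is $\{r=0\}$. By scaling $\lambda$ we normalize all action bounds to $1$.

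\begin{defn}
A pair $p=(\lambda,J)$, with $J$ an almost complex structure on $W$, is {\em admissible} if:
\begin{enumerate}
\item[(P1)] every orbit of $\lambda$ of action $<1$ is hyperbolic and noncontractible;
\item[(P2)] $J$ is $\R$-invariant and $\omega$-tame, $J\partial_r$ is a positive multiple of $R_\lambda$ at each point, and $d\lambda(v,Jv)>0$ for $v\notin\operatorname{span}(\partial_r,R_\lambda)$;
\item[(P3)] the form $\beta=-dr\circ J$ satisfies $i_{R_\lambda}d\beta=0$ near each orbit of action $<1$;
\item[(P4)] every nontrivial simple $J$-cylinder is regular (see Section~\ref{sub: moduli}).
\end{enumerate}
\end{defn}

Conditions (P2) and (P3) hold for the usual $\lambda$-compatible structures, for which $\beta=\lambda$. The extra generality is there to include the structures of \cite{BH1}.

Write $p_+\succ p_-$ if $\lambda_+>\lambda_-$ pointwise. In that case let $X\subset W$ be the compact cobordism between the two graphs. Let $\JJ=\JJ(p_+,p_-)$ be the space of $\omega$-tame structures on $W$ that equal $J_+$ above $X$ and $J_-$ below $X$. In the $C^\infty$ topology it is nonempty, path connected and locally path connected.

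Put $Z=\R\times S^1$, with points $z=(s,t)$ and origin $0$. Let $\JJ^Z\supset\JJ$ be the space of smooth families $(\Jb_z)_{z\in Z}$ in $\JJ$ that are constant on the set $\{|s|\geq1\}$, again with the $C^\infty$ topology. Such a family depends on $z$ only over $X$.

\subsection{Moduli spaces}\label{sub: moduli}

Let $J$ be a structure of any of the above kinds, and let $\gamma_\pm$ be orbits of action $<1$. A {\em $J$-cylinder} from $\gamma_+$ to $\gamma_-$ is a solution $u:Z\to W$ of
$$\partial_su+J_z(u)\,\partial_tu=0$$
which is asymptotic to the end $r\to\pm\infty$ of the trivial cylinder $\R\times\gamma_\pm$ as $s\to\pm\infty$. Its Fredholm index is $\ind(u)=\mu(\gamma_+)-\mu(\gamma_-)$, where the Conley-Zehnder indices $\mu$ refer to one trivialization of $u^*\xi$. It is {\em regular} if the linearized equation is surjective.

Fix a base point on each simple orbit. {\em Markers} for $u$ are points $t_\pm\in S^1$ such that the projection of $u(s,t_\pm)$ to $M$ tends to the base point as $s\to\pm\infty$. Let $\widetilde\M^k_J(\gamma_+,\gamma_-)$ be the space of triples $(u,t_+,t_-)$ with $\ind(u)=k$; we omit the markers from the notation. Near a regular point it is a manifold of dimension $k+2$. If $J$ is independent of $z$, the group $Z$ acts on it by translation of the domain. Because of the markers this action is free, even at multiple covers. We put
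$$\M^k_J(\gamma_+,\gamma_-)=\widetilde\M^k_J(\gamma_+,\gamma_-)/Z.$$
An element $\Jb\in\JJ$ is called {\em regular} if all its simple cylinders are regular.

\subsection{Classical results}\label{sub: classical}

We use the following facts. They are usually stated for ends modeled on a stable Hamiltonian structure. That hypothesis is needed in them only on the ends and necks of curves, hence near orbits, where $(\beta,d\lambda)$ is stable by (P3). Compactness is a global matter and is treated in Section~\ref{sub: compactness}.

\step{(F1) Simple cylinders} (\cite[Chapter 2]{MS}, \cite{We2}). If $J$ is independent of $z$, every cylinder is a cover $u(s,t)=v(ks,kt)$ of a simple one. The injective immersed points of $v$ are dense. They remain dense after removing the preimage of another simple cylinder with a different image. Since $\mu(\gamma^k)=k\mu(\gamma)$ for hyperbolic $\gamma$,
\begin{equation}\label{eqn: index}
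\ind(u)=k\ind(v).
\end{equation}

\step{(F2) Genericity} (\cite[Chapters 3 and 6]{MS}, \cite{We2}). Consider a moduli space of cylinders, or of tuples of cylinders, possibly with a parameter. Suppose that each cylinder has an immersed point near which the almost complex structure can be varied freely, without affecting the equation elsewhere on the tuple. Then, by the Sard-Smale theorem, a generic variation makes the space transversely cut out. In particular regular elements are generic in $\JJ$, and they can be obtained by varying in any open subset of $X$ that all cylinders meet. Also, a generic $\lambda$-compatible $J$ satisfies (P4) \cite{Dr}.

\step{(F3) Orientations} (\cite{BM}). After a choice of sign for each orbit, the determinant lines of all cylinders with markers are oriented, continuously in families and compatibly with gluing. Rotating a marker at $\gamma$ by $1/m(\gamma)$ reverses the orientation if and only if $\gamma$ is bad. We fix the signs once for each admissible pair; other choices only change the signs of generators. Signed counts are denoted by $\#$.

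\step{(F4) Transverse gluing} (see \cite[Section 4]{HN1}, \cite[Section 5]{Pa}, and \cite{BM} for signs). Let $\N_+$ and $\N_-$ be finite, transversely cut out spaces of rigid cylinders, with negative and positive end at $\gamma$, respectively. In a symplectization, rigid means rigid modulo $\R$. In a cobordism, the problem may include a parameter and a point constraint. The two-level broken cylinders that they form are the elements of $(\N_+\times\N_-)/(\Z/m(\gamma))$, where the group acts freely by rotating both markers at $\gamma$. Each of them is the limit of exactly one end of the corresponding $1$-dimensional moduli space. If both levels lie in cobordisms, each is instead approximated by exactly one cylinder for every long enough neck, and that cylinder is regular. The total contribution is
\begin{equation}\label{eqn: gluing}
\pm\,\#\N_+\cdot\#\N_-/m(\gamma).
\end{equation}
The sign depends only on the type of breaking, as in Floer theory: it is opposite for breaking above and below a fixed cobordism, and is $+$ for a stretched neck. By (F3), the number \eqref{eqn: gluing} is zero if $\gamma$ is bad.

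\step{(F5) The normal operator} (\cite[Sections 2 and 3]{We1}, \cite{HWZ1,HWZ2}). Let $J$ be independent of $z$. A cylinder $u$ is regular if and only if its normal Cauchy-Riemann operator $D^N_u$ is surjective. The index of $D_u^N$ is $\ind(u)-2c$, where $c$ is the number of zeros of $du$, with multiplicity. Trivialize the normal bundle, and let $\mu_\pm$ be the resulting Conley-Zehnder indices of the ends. A nonzero $\eta\in\ker D^N_u$ has finitely many zeros, all positive, and
$$\eta(s,t)=e^{\nu_\pm s}(f_\pm(t)+o(1))\quad\text{as } s\to\pm\infty.$$
Here $f_\pm$ is an eigenfunction of the asymptotic operator with eigenvalue $\nu_\pm$, and $\nu_+<0<\nu_-$. The winding numbers $w_\pm$ of $f_\pm$ satisfy $w_+\leq\lfloor\mu_+/2\rfloor$ and $w_-\geq\lceil\mu_-/2\rceil$. If $\mu_+$ is even, the eigenfunctions at the positive end with negative eigenvalue and winding number $\mu_+/2$ span a line.

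\subsection{Compactness}\label{sub: compactness}

Let $p_+\succ p_0\succ p_-$, $\Jb^+\in\JJ(p_+,p_0)$ and $\Jb^-\in\JJ(p_0,p_-)$. In the coordinates given by $\lambda_0$, let $\Jb^+\#_T\Jb^-$ be equal to $\Jb^+$ translated up by $T$ on $\{r\geq0\}$, and to $\Jb^-$ translated down by $T$ on $\{r\leq0\}$.

\begin{prop}\label{prop: compactness}
Let $u_n$ be nontrivial $J_n$-cylinders whose positive ends have action $\leq a<1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $J_n=J$ for an admissible pair $(\lambda,J)$;
\item[(ii)] $J_n\to\Jb$ in $\JJ^Z$;
\item[(iii)] $J_n=\Jb^+\#_{T_n}\Jb^-$ with $T_n\to\infty$.
\end{enumerate}
Then a subsequence converges to a broken cylinder with exactly one level in each cobordism. Its other levels are cylinders of index $\geq1$ in symplectizations. All its orbits have action $\leq a$, and its indices add up to $\ind(u_n)$ for large $n$.

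In case {\rm(ii)}, call the level $v$ in the cobordism the {\em main level}. There are $s_n\in\R$ such that the maps $u_n(\cdot+s_n,\cdot)$ converge to $v$ in $C^\infty_{loc}$ and their preimages of $X$ lie in one compact set. If $u_n(0)\in X$ for all $n$, we may take $s_n=0$. In that case, and whenever $\Jb\in\JJ$, the main level is a $\Jb$-cylinder.
\end{prop}

For compatible, domain independent structures this is the compactness theorem of \cite{BEHWZ}. We check that Hofer's argument \cite{Ho} works under (P1)--(P4); compare \cite[Section 3.4]{BH1}.

\begin{proof}
\step{Step 1: Bounds.} The target consists of at most two compact cobordism pieces and of cylindrical pieces. Let $\Lambda$ be the Lipschitz $1$-form which is the (translated) Liouville form on each cobordism piece, and the pullback of the relevant contact form on each cylindrical piece. Then $d\Lambda(v,J_nv)\geq0$. Equality holds for $v\ne0$ only on a cylindrical piece and for $v\in\operatorname{span}(\partial_r,R)$, where $R$ is the Reeb field. So the {\em action} $\int_{u_n(s,\cdot)}\Lambda$ is nondecreasing in $s$ and lies between a positive constant and $a$, and the {\em energy} $\int u_n^*d\Lambda$ is at most $a$.

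Fix an $\R$-invariant metric. By compactness of $M$ and of the cobordism pieces, there are $C,c>0$ with $(dr\wedge\Lambda+C\,d\Lambda)(v,J_nv)\geq c|v|^2$ for all $n$. If $\chi:\R\to[C,C+1]$ has $0\leq\chi'\leq1$, it follows that $d(\chi(r)\Lambda)(v,J_nv)\geq c\chi'(r)|v|^2$. Stokes' theorem now bounds the area of $u_n$ in $\{b\leq r\leq b+1\}$, uniformly in $b$ and $n$.

All limits below are $C^\infty_{loc}$ limits of subsequences, taken after translating in $W$. Their targets are symplectizations or completed cobordisms, and they inherit these bounds.

\step{Step 2: Zero energy.} Consider a nonconstant limit, defined on $\C$ or $Z$, with bounded gradient and zero energy. It is locally constant over the interior of a cobordism piece, so it avoids that interior. It is tangent to $\operatorname{span}(\partial_r,R)$, so it lies in the product of $\R$ with a Reeb trajectory. The universal cover of this product is $\C$, with real part $r$. Our map lifts to an entire function with bounded derivative, which is affine. On $\C$ this contradicts the area bound. On $Z$, if the action is positive, we obtain a trivial cylinder. This takes all values of $r$, so its target is a symplectization.

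\step{Step 3: No bubbling.} Suppose that $|du_n|$ is unbounded. Rescaling by Hofer's lemma \cite[Lemma 26]{Ho} gives a nonconstant plane $v$ with bounded gradient and energy $E\leq a$. By Step 2, $E>0$. Put $w(s,t)=v(e^{2\pi(s+it)})$. Then $|dw|$ is bounded, since otherwise a second rescaling would give a plane of the kind excluded in Step 2. So translates of $w$ with $s\to\infty$ converge to a solution on $Z$ of zero energy and action $E$. This is a trivial cylinder over a contractible orbit of action $E<1$, contrary to (P1).

\step{Step 4: Levels.} Now $u_n(\cdot+s_n,\cdot)$ has a limit $w$ for every sequence $s_n$. By Step 2, either $w$ is a trivial cylinder in a symplectization or it has positive energy. Also by Step 2, the translates of $w$ with $s\to\pm\infty$ approach trivial cylinders. There are only finitely many orbits of action $\leq a$. Hence $w$ approaches a single orbit at each end, and its energy, if positive, is at least some fixed $\hbar>0$.

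After passing to a subsequence, we can therefore choose a maximal family of sequences $s^1_n<\dots<s^l_n$ whose mutual distances diverge and whose limits have positive energy. Any sequence diverging from all of them has only trivial cylinders as limits. So, outside large fixed neighborhoods of the $s_n^j$, the map $u_n$ is far from the cobordism pieces and $C^1$-close to trivial cylinders, over a single orbit on each complementary interval. There (P3) holds, and the exponential estimates of \cite{HWZ1} and \cite[Section 5]{BEHWZ} give convergence to the broken cylinder formed by the $l$ limits.

A level in a cobordism crosses it from bottom to top, and no other part of $u_n$ meets that cobordism. Hence there is exactly one such level, and the statements about the main level follow. Finally, $\R$ acts nontrivially on a nontrivial simple cylinder in a symplectization, so its index is $\geq1$ by (P4). The same holds for its covers by \eqref{eqn: index}.
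\end{proof}

\section{The groups $HC(\D)$}\label{sec: definition}

The arguments of this section are essentially those of \cite[Section 5]{BH1}; see also \cite[Section 4]{HN1}.

\subsection{The differential}

For an admissible pair $p=(\lambda,J)$, let $CC(p)$ be the $\Q$-vector space spanned by the good orbits of action $<1$. Put
$$\partial\gamma_+=\sum_{\gamma_-\text{ good}}\frac{\#(\M^1_J(\gamma_+,\gamma_-)/\R)}{m(\gamma_-)}\,\gamma_-.$$

\begin{prop}
The map $\partial$ is well defined and $\partial^2=0$.
\end{prop}

\begin{proof}
Cylinders of index $1$ are simple by \eqref{eqn: index}, hence regular. They cannot break, so for each $\gamma_+$ they are finite in number modulo $\R$. A multiply covered cylinder of index $2$ is the double cover of one of index $1$. The latter has an end with odd $\mu$, that is, with negative eigenvalues, so the double cover has a bad end. Thus for good $\gamma_\pm$ the space $\M^2_J(\gamma_+,\gamma_-)/\R$ consists of simple cylinders and is a $1$-manifold. By Proposition~\ref{prop: compactness} its ends converge to pairs of cylinders of index $1$, and (F4) gives $\partial^2=0$.
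\end{proof}

We write $HC(p)$ for the homology. For $a<1$, the orbits of action $\leq a$ span a finite-dimensional subcomplex $CC^{\leq a}(p)$, and $CC(p)$ is the union of these subcomplexes.

\subsection{Chain maps}

\begin{lemma}\label{lemma: covers}
Let $\Jb\in\JJ(p_+,p_-)$ be regular. There are no $\Jb$-cylinders of negative index. Those of index $1$ are regular, and so are those of index $0$ with at least one good end.
\end{lemma}

\begin{proof}
By \eqref{eqn: index}, we need only consider a $k$-fold cover $u$, with a good end, of a simple cylinder $v$ of index $0$. We use (F5). Since $D^N_v$ is surjective, its index is nonnegative. So $v$ is immersed and $D^N_v$ is invertible. Trivialize the normal bundle of $v$. Both ends of $v$ then have the same index $\mu$, and both ends of $u$ have index $k\mu$. The operator $D_u^N$ is the pullback of $D^N_v$ and has index $0$, so it suffices to show that it is injective.

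A nonzero $\eta\in\ker D^N_u$ has $w_+-w_-\geq 0$ zeros. Hence
$$\lceil k\mu/2\rceil\leq w_-\leq w_+\leq\lfloor k\mu/2\rfloor,$$
so $k\mu$ is even and $w_+=k\mu/2$. If $\mu$ were odd, $k$ would be even and both ends of $u$ would be bad. So $\mu$ is even. The eigenfunction $f_+$ of every nonzero $\eta\in\ker D_u^N$ lies in one and the same line, and this line is pulled back from the corresponding line for $v$. The leading terms therefore cancel in $\eta(s,t+1/k)-\eta(s,t)$, which forces this element of the kernel to vanish. Thus $\eta$ descends to $\ker D^N_v=0$, a contradiction.
\end{proof}

For regular $\Jb$ define $\Phi_{\Jb}:CC(p_+)\to CC(p_-)$ by
$$\Phi_{\Jb}(\gamma_+)=\sum_{\gamma_-\text{ good}}\frac{\#\M^0_{\Jb}(\gamma_+,\gamma_-)}{m(\gamma_-)}\,\gamma_-.$$

\begin{prop}
$\Phi_{\Jb}$ is a well defined chain map.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemma: covers} and Proposition~\ref{prop: compactness}. Cylinders of index $0$ cannot break, so the sum and its counts are finite. For good $\gamma_\pm$, an end of the $1$-manifold $\M^1_{\Jb}(\gamma_+,\gamma_-)$ converges to a main level of index $0$ and one other level of index $1$. The main level has $\gamma_+$ or $\gamma_-$ as an end, so it is regular. Now (F4) gives $\partial\Phi_{\Jb}=\Phi_{\Jb}\partial$.
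\end{proof}

\subsection{Auxiliary data}

\begin{defn}\label{defn: data}
{\em Auxiliary data} $\D=(\alpha,\{L_i\},\{\varphi_i\},\{J_i\},\{\Jb_i\})$ consist of a nondegenerate hypertight form $\alpha$, positive numbers $L_i\to\infty$, uniformly bounded smooth functions $\varphi_i:M\to\R^+$, and almost complex structures $J_i$ and $\Jb_i$ such that:
\begin{enumerate}
\item the pairs $p_i=(\varphi_i\alpha/L_i,J_i)$ are admissible and $p_1\succ p_2\succ\cdots$;
\item $\Jb_i\in\JJ(p_i,p_{i+1})$ is regular.
\end{enumerate}
We put $CC^{L_i}(\varphi_i\alpha,J_i)=CC(p_i)$. The group $HC(\D)$ is the direct limit of the $HC(p_i)$ under the maps $(\Phi_{\Jb_i})_*$.
\end{defn}

Data exist for every such $\alpha$. Take $L_i=3^i$, take $\varphi_i$ from Lemma~\ref{lemma: elliptic} with $|\varphi_i-1|<1/2$, and choose compatible $J_i$ and then $\Jb_i$ by (F2). This proves parts (1) and (2) of Theorem~\ref{thm: main}.

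\begin{rmk}
The data of \cite[Section 5.3]{BH1} are of this kind, with the same complexes and maps. The $L_i$-supersimple pairs used there satisfy (P2), they satisfy (P3) with $\beta=dt$, and (P4) is their genericity condition. We do not need their normal form near the orbits. Our definition spells out two standing conventions. First, $\varphi_i\alpha$ has no contractible orbit of action $<L_i$, as is required in \cite[Section 7]{BH1}. Second, the $i$th cobordism is a piece of the symplectization, say from $\varphi_i\alpha$ to $c_i\varphi_{i+1}\alpha$ with $c_i>0$, and it respects the action bounds, that is, $L_i\leq c_iL_{i+1}$. Dividing by $L_i$ then gives $p_i\succ p_{i+1}$ and $\Jb_i\in\JJ(p_i,p_{i+1})$.
\end{rmk}

\section{Chain homotopy and invariance}\label{sec: homotopy}

Fix admissible pairs $p_+\succ p_-$. The heart of the paper is the proof of the following statement.

\begin{thm}\label{thm: homotopy}
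The map $(\Phi_{\Jb})_*:HC(p_+)\to HC(p_-)$ is the same for all regular $\Jb\in\JJ$.
\end{thm}

Every cycle lies in some $CC^{\leq a}(p_+)$. We therefore fix $a<1$, and {\em in this section all cylinders have ends of action $\leq a$}.

\subsection{Sparse almost complex structures}\label{sub: sparse}

Call $\Jb\in\JJ$ {\em sparse} if it has only countably many cylinders of index $\leq0$, up to translation of the domain.

\begin{lemma}\label{lemma: sparse}
Any two regular elements of $\JJ$ are joined by a path of sparse elements.
\end{lemma}

\begin{proof}
Regular cylinders of index $\leq0$ are isolated, hence countable in number. By \eqref{eqn: index}, every cylinder of index $\leq0$ covers a simple one of index $\leq0$. So $\Jb$ is sparse as soon as at most one of its simple cylinders fails to be regular. In particular, regular elements are sparse.

For a path $(\Jb^\tau)$ with the given endpoints, consider the triples $(\tau,v,v')$, where $0<\tau<1$ and $v,v'$ are simple $\Jb^\tau$-cylinders with different images. By (F1), each of $v,v'$ has an injective immersed point in $\Int X$ that does not lie on the other. By (F2), all such triples are transversely cut out for a generic path. There is only one parameter, so the cokernels of the linearized equations of $v$ and $v'$ have total dimension at most $1$. Hence one of the two is regular.
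\end{proof}

\subsection{A local divisor}\label{sub: divisor}

Let $\Sigma$ be a compact oriented surface with boundary, and let $\sigma:\Sigma\to\Int X$ be a smooth map. A cylinder $u$ is proper, so it has an intersection number $u\cdot\sigma\in\Z$ whenever it misses $\sigma(\partial\Sigma)$. We do not ask $\sigma$ to be holomorphic, symplectic or injective.

\begin{lemma}\label{lemma: divisor}
Let $\Jb$ be sparse. There are a map $\sigma:\Sigma\to\Int X$ from a finite disjoint union of disks, a neighborhood $V$ of $\sigma(\partial\Sigma)$, and an open neighborhood $\mathcal U$ of $\Jb$ in $\JJ^Z$ with the following property. Every cylinder $u$ of index $\leq0$, for every element of $\mathcal U$, misses $V$ and satisfies $u\cdot\sigma\neq0$.
\end{lemma}

\begin{proof}
Since levels in symplectizations have positive index, Proposition~\ref{prop: compactness} has the following consequence.
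\begin{enumerate}
\item[($*$)] Let $J_n\to\Jb$ in $\JJ^Z$, and let $u_n$ be $J_n$-cylinders of index $\leq0$. Then a subsequence converges, and its main level $v$ is a $\Jb$-cylinder of index $\leq0$. If $D$ is a compact oriented surface in $\Int X$ whose boundary misses $v$, then for large $n$ the $u_n$ miss a fixed neighborhood of $\partial D$, and $u_n\cdot D=v\cdot D$.
\end{enumerate}

Let $v_1,v_2,\dots$ be the $\Jb$-cylinders of index $\leq0$. Choose a small disk $D_j\subset\Int X$ which meets the image of $v_j$ only once, transversely, at an injective immersed point of the underlying simple cylinder. Now translate $D_j$ slightly in a chart $\R^4$. The translations for which $\partial D_j$ meets some $v_i$ lie in countably many smooth images of $3$-manifolds, so they form a null set. We may thus assume that $\partial D_j$ misses every $v_i$, and still $v_j\cdot D_j\neq0$.

There is an $N$ such that the vector
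$$I(v_i)=(v_i\cdot D_1,\dots,v_i\cdot D_N)\in\Z^N$$
is nonzero for all $i$. This is clear if the list is finite. If it failed for an infinite list, we could choose $u_n$ in the list with $u_n\cdot D_j=0$ for all $j\leq n$. The main level given by ($*$) is some $v_j$, and we would obtain $v_j\cdot D_j=0$, a contradiction.

By ($*$) again, $I$ takes only finitely many values. So there is a vector $b=(b_1,\dots,b_N)$ of positive integers which is orthogonal to none of them. Let $\sigma$ consist of $b_j$ copies of $D_j$ for $j=1,\dots,N$. Then every $v_i$ misses $\sigma(\partial\Sigma)$ and has $v_i\cdot\sigma\neq0$.

If no $V$ and $\mathcal U$ had the stated property, there would be $J_n\to\Jb$ and $J_n$-cylinders $u_n$ of index $\leq0$ which either come within $1/n$ of $\sigma(\partial\Sigma)$ or have $u_n\cdot\sigma=0$. This contradicts ($*$).
\end{proof}

\subsection{The chain homotopy}\label{sub: homotopy}

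\begin{prop}\label{prop: local}
Every sparse $\Jb$ has an open neighborhood $U\subset\JJ$ such that $\Phi_{\Jb^0}$ and $\Phi_{\Jb^1}$ are chain homotopic on $CC^{\leq a}(p_+)$ for all regular $\Jb^0,\Jb^1\in U$.
\end{prop}

\begin{proof}
Take $\sigma$, $V$ and $\mathcal U$ from Lemma~\ref{lemma: divisor}, and let $U\subset\mathcal U\cap\JJ$ be a path connected open neighborhood of $\Jb$ in $\JJ$. Write $n(u)=u\cdot\sigma$. Join $\Jb^0$ to $\Jb^1$ by a smooth path $(\Jb^\tau)_{\tau\in[0,1]}$ in $\mathcal U$, and for $k\leq0$ put
$$\N^k(\gamma_+,\gamma_-)=\bigl\{(\tau,u,x)\ \big|\ u\in\widetilde\M^k_{\Jb^\tau}(\gamma_+,\gamma_-),\ x\in\Sigma,\ u(0)=\sigma(x)\bigr\}.$$
We do not divide by translations of the domain. By Lemma~\ref{lemma: divisor}, every element has $x\notin\partial\Sigma$ and $n(u)\neq0$.

\step{Step 1: Transversality.} Let $0<\tau<1$ and let $u$ be a $\Jb^\tau$-cylinder with $u(0)\in\Int X$. By unique continuation, $u$ has immersed points $z$ arbitrarily close to $0$. The structure is allowed to depend on $z$, so we can vary it near $(\tau,z,u(z))$ without affecting the equation elsewhere on $Z$. This is true whether or not $u$ is a multiple cover. By (F2), after a small perturbation of the path in $\mathcal U$ with fixed endpoints, the pairs $(\tau,u)$ of this kind with $\ind(u)=k$ form a transversely cut out manifold of dimension $k+3$. For $\tau=0,1$ we have Lemma~\ref{lemma: covers}: there are no cylinders of negative index, and those of index $0$ with good ends are regular.

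Next perturb $\sigma$ slightly, keeping its boundary in $V$. We make it transverse to the maps $(\tau,u)\mapsto u(0)$ on all these manifolds, and to the finitely many $\Jb^0$- and $\Jb^1$-cylinders of index $0$ with good ends. The numbers $n(u)$ do not change.

Now $\N^k(\gamma_+,\gamma_-)$ is transversely cut out if $k<0$, and also if $k=0$ and $\gamma_\pm$ are good. Its dimension is
$$(k+3)+2-4=k+1.$$
It is oriented as a fiber product, using (F3). In particular, $\N^k$ is empty for $k\leq-2$.

\step{Step 2: Compactness.} Consider a sequence in $\N^k$ with $k\leq0$. Since $u_n(0)\in X$, Proposition~\ref{prop: compactness} applies with $s_n=0$. So the main level of the limit, together with the limits of $\tau_n$ and $x_n$, is an element of some $\N^{j}$. By Step 1, $j\geq-1$. All other levels have index $\geq1$.

It follows that $\N^{-1}$ is finite. It also follows that a sequence in $\N^0$ can break only into an element of $\N^{-1}$ and a single cylinder of index $1$ in a symplectization. Both are rigid and transversely cut out, so (F4) applies. Hence, for good $\gamma_\pm$, adding these broken cylinders makes $\N^0(\gamma_+,\gamma_-)$ a compact oriented $1$-manifold. The rest of its boundary lies over $\tau=0$ and $\tau=1$.

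All cylinders involved miss $V$, so $n$ is locally constant on $\N^0$. Near a broken cylinder, the preimage of $X$ stays in a compact set on which the maps converge to the main level. So $n$ takes there the same value as on the main level.

\step{Step 3: The count over $\tau=0,1$.} Let $\tau\in\{0,1\}$ and let $[u]\in\M^0_{\Jb^\tau}(\gamma_+,\gamma_-)$ have sign $\epsilon(u)$. Since $Z$ acts freely, the representatives $u(\cdot+z)$ of $[u]$, with their markers, are distinct for distinct $z\in Z$. The points of $\N^0$ over $[u]$ are therefore the pairs $(z,x)\in Z\times\Sigma$ with $u(z)=\sigma(x)$. Each has sign $\epsilon(u)$ times the local intersection sign. Counted with weight $1/n(u)$, they contribute exactly $\epsilon(u)$. So the weighted count over $\tau$ is $\#\M^0_{\Jb^\tau}(\gamma_+,\gamma_-)$.

\step{Step 4: Conclusion.} Let $\epsilon(\tau,u,x)$ denote the sign of a point of $\N^{-1}$, and define
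$$K(\gamma_+)=\sum_{\gamma_-\text{ good}}\ \sum_{(\tau,u,x)\in\N^{-1}(\gamma_+,\gamma_-)}\frac{\epsilon(\tau,u,x)}{n(u)\,m(\gamma_-)}\,\gamma_-.$$
The weight $1/n$ is constant on each component of the compact $1$-manifold of Step 2. So the weighted signed count of its boundary is zero. We evaluate this count by Step 3 and by \eqref{eqn: gluing}, applied separately for each value of $n$. Breaking along bad orbits contributes nothing. After dividing by $m(\gamma_-)$ we obtain
$$\Phi_{\Jb^1}-\Phi_{\Jb^0}=\pm K\partial\pm\partial K,$$
with the fixed signs of (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: homotopy}]
Join two regular elements by a path as in Lemma~\ref{lemma: sparse}. Cover the path by a finite chain of open sets from Proposition~\ref{prop: local}, each meeting the next. Regular elements are dense, so there is one in each of these overlaps. Hence the two chain maps send every cycle of $CC^{\leq a}(p_+)$ to homologous cycles. Since $a<1$ was arbitrary, the theorem follows.
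\end{proof}

\begin{rmk}
Domain dependent structures in the symplectizations would destroy the gluing formula \eqref{eqn: gluing}, because the parametrizations of adjacent levels need not match. This is what leads to the Morse-Bott theory of \cite{HN2}. Here every level other than the main one can still be rotated freely. The price is the denominator $n(u)$. Some denominators are to be expected: Chanda \cite{Ch} shows that the cylindrical homology of hypertight forms in a fixed free homotopy class is not invariant over $\Z$.
\end{rmk}

\subsection{Independence of the data}

Denote the map of Theorem~\ref{thm: homotopy} by $F_{p_-p_+}$.

\begin{prop}\label{prop: composition}
If $p_+\succ p_0\succ p_-$, then $F_{p_-p_+}=F_{p_-p_0}\circ F_{p_0p_+}$.
\end{prop}

\begin{proof}
Again we fix $a<1$. Use the coordinates given by $\lambda_0$, and let $\varepsilon>0$ be small. By (F2) there are regular $\Jb^+\in\JJ(p_+,p_0)$ and $\Jb^-\in\JJ(p_0,p_-)$ which both equal $J_0$ on $\{|r|\leq\varepsilon\}$. By Theorem~\ref{thm: homotopy} we may use them to compute the right-hand side.

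Choose a diffeomorphism $h$ of $\R$ with $0<h'\leq1$ and $h(r)=r\mp T$ for $\pm r\geq T+\varepsilon$. The form
$$(h\times\operatorname{id})^*\omega=e^{h}\bigl(h'\,(dr\wedge\lambda_0+d\lambda_0)+(1-h')\,d\lambda_0\bigr)$$
tames $J_0$ by (P2). So $h\times\operatorname{id}$ identifies $\Jb^+\#_T\Jb^-$ with an element $\Jb_T\in\JJ(p_+,p_-)$.

Let $T\to\infty$ and apply Proposition~\ref{prop: compactness}(iii) and Lemma~\ref{lemma: covers}. For large $T$ there are no $\Jb_T$-cylinders of negative index. Those of index $0$ with good ends converge to broken cylinders with exactly two levels, both of index $0$. Each level has a good end and so is regular. By (F4), for large $T$ the $\Jb_T$-cylinders of index $0$ with good ends are regular, and counting them gives $\Phi_{\Jb^-}\circ\Phi_{\Jb^+}$ on $CC^{\leq a}(p_+)$.

Fix such a $T$. As $\Jb\to\Jb_T$, cylinders of index $0$ cannot break, since the main level would have negative index. By the implicit function theorem, a regular $\Jb$ close to $\Jb_T$ has the same counts as $\Jb_T$. Thus $\Phi_{\Jb}=\Phi_{\Jb^-}\circ\Phi_{\Jb^+}$ on $CC^{\leq a}(p_+)$, and the proposition follows from Theorem~\ref{thm: homotopy}.
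\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(3)]
For any data $\D$, the forms $\varphi_i\alpha/L_i$ tend to $0$ uniformly. So every admissible pair $p$ satisfies $p\succ p_i$ for large $i$. In other words, the set of all admissible pairs for $(M,\xi)$ is directed, and the sequence $(p_i)$ is cofinal in it. By Proposition~\ref{prop: composition}, the groups $HC(p)$ and the maps $F_{p'p}$ form a direct system. Its limit $HC(M,\xi)$ does not involve $\D$.

By Theorem~\ref{thm: homotopy} we have $(\Phi_{\Jb_i})_*=F_{p_{i+1}p_i}$. Cofinality therefore gives a canonical isomorphism $\iota_\D:HC(\D)\to HC(M,\xi)$. The isomorphisms
$$\Phi_{\D_2\D_1}=\iota_{\D_2}^{-1}\circ\iota_{\D_1}$$
satisfy the required composition law.
\end{proof}

\end{document}
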